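\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\sa}{{\rm sa}}
\newcommand{\spn}{{\rm span}}
\newcommand{\rad}{{\rm rad}}
\newcommand{\re}{{\rm Re}\,}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\id}{{\rm id}}
\newcommand{\opdist}{{\rm dist_{op}}}
\newcommand{\Hdist}{{\rm dist_H}}
\newcommand{\cb}{{\rm cb}}
\newcommand{\ex}{{\rm ex}}
\newcommand{\OM}{{\rm OM}}
\newcommand{\OS}{{\rm OS}}
\newcommand{\Cb}{{\mathbb C}}
\newcommand{\Rb}{{\mathbb R}}
\newcommand{\Nb}{{\mathbb N}}
\newcommand{\Zb}{{\mathbb Z}}
\newcommand{\cB}{{\mathcal B}}
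\newcommand{\cD}{{\mathcal D}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}

\allowdisplaybreaks

\begin{document}

\title[A dichotomy for operator metric spaces]{A separability dichotomy for
operator metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the compact quantum metric spaces over which the Lip-normed
operator systems form a separable set under operator Gromov-Hausdorff
distance. If the state space is a Choquet simplex then this set is a point,
and in all other cases each of its nonempty open subsets contains a
bi-Lipschitz copy of the unit ball of $\ell_\infty$. It follows that the space
of $n$-dimensional Lip-normed operator systems, which Kerr and Li showed to be
nonseparable for $n\geq 7$, is nonseparable precisely when $n\geq 3$, and then
has no nonempty separable open subset. The same method shows that a
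finite-dimensional normed space carries either one operator space structure or
a nonseparable set of them, so that the nonseparability theorem of Junge and
Pisier extends to dimension two.
\end{abstract}

\maketitle

\section{Introduction}

Rieffel's quantum Gromov-Hausdorff distance \cite{Rie} compares two compact
quantum metric spaces through their state spaces, and so it does not see the
matricial structure that most examples possess. Kerr \cite{Kerr} refined it to
a distance between Lip-normed operator systems which takes all of the matrix
state spaces into account. In \cite{KL} Kerr and Li identified this refinement
with an operator system version of Li's order-unit distance \cite{Li}, called
it operator Gromov-Hausdorff distance, and showed that it makes the set $\OM$
of isometry classes of Lip-normed operator systems into a complete metric
space.

They also found that the refinement is a drastic one. By Theorem~6.2 of
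\cite{KL}, the set $\OM_n$ of $n$-dimensional elements of $\OM$ is
nonseparable when $n\geq 7$, and the nonseparability already occurs over a
single compact quantum metric space. This settled Question~6.5 of \cite{Kerr},
on total boundedness in fixed dimension, for those values of $n$. The proof
starts from the nonseparable family of three-dimensional Hilbertian operator
spaces of Junge and Pisier \cite{JP} and places each of them in the corner of
a $2\times 2$ matrix, which accounts both for the number $7$ and for the
special shape of the state space. One is left to ask in which dimensions, and
more exactly over which compact quantum metric spaces, nonseparability occurs.

Our aim is to answer both questions completely. For a compact quantum metric
space $(A,L)$, of finite or infinite dimension, let $\OM (A,L)$ be the set of
elements of $\OM$ whose self-adjoint part is isometric to $(A,L)$. The main
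result, Theorem~\ref{T-dichotomy}, says that {\it $\OM (A,L)$ is a single
point if the state space of $A$ is a Choquet simplex, while otherwise every
nonempty open subset of $\OM (A,L)$ contains a bi-Lipschitz copy of the unit
ball of $\ell_\infty$}. We deduce that $\OM_n$ is nonseparable if and only if
$n\geq 3$, in which case all of its nonempty open subsets have density
character $2^{\aleph_0}$ (Theorem~\ref{T-dimension}). There is a parallel
dichotomy for the operator space structures on a finite-dimensional normed
space (Theorem~\ref{T-spaces}). It shows that the two-dimensional operator
spaces, and even the Hilbertian ones, form a nonseparable set. The theorem of
Junge and Pisier covers dimensions greater than two, and as far as we know the
remaining case had been open.

The closest recent work concerns the Smith-Ward problem. Scherer \cite{Sch}
constructed a three-dimensional operator system without the lifting property,
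and by duality one which is not exact. Harris \cite{Har} showed that every
finitely generated unital $C^*$-algebra has a matrix amplification generated by
a hyperrigid three-dimensional system, and obtained examples which fail both
properties, while Tian \cite{Tian} encoded the extension problems of an
arbitrary finite-dimensional operator system in a three-dimensional one. The
bare nonseparability of $\OM_3$ can plausibly be extracted from these encodings
together with \cite{JP}, although we have not seen this recorded. The encodings
use particular block matrices, however, and do not allow the state space to be
prescribed. Our construction is perturbative and operates between any two
distinct comparable operator system structures. One consequence is that
$1$-exactness and the lifting property fail generically over every
finite-dimensional state space other than a simplex.

Section~\ref{S-simplex} shows that an order-unit space has a unique operator
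system structure exactly when its state space is a Choquet simplex. In finite
dimensions this is a theorem of Passer, Shalit, and Solel \cite{PSS}, and our
task is to remove the restriction on the dimension. Section~\ref{S-separated}
contains the perturbation argument, whose input is property (T), used in the
manner of Voiculescu \cite{Voi} and Junge and Pisier \cite{JP}. The
bi-Lipschitz embeddings are built in Section~\ref{S-embeddings}, at the start
of which we recall the metric notions. In Section~\ref{S-nonseparable} we
prove the dichotomy and draw its consequences for $\OM_n$ and for generic
structure. Operator spaces are treated in Section~\ref{S-spaces}.

Our background references are \cite{Alf} for order-unit spaces and
\cite{Pau,Pis} for operator systems and spaces. Order-unit spaces are real and
Archimedean, and neither they nor operator systems need be complete. Results
of \cite{KL} are numbered as in the version dated February 12, 2007.

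\section{Operator system structures and Choquet simplices}\label{S-simplex}

Let $A$ be an order-unit space with state space $S(A)$. By a {\it structure} on
$A$ we mean an operator system $X$ such that $X_\sa = A$ as order-unit spaces.
Linear maps on $A$ are extended to $A+iA$ without comment, and we abbreviate
$(\id\otimes\varphi )(b)$ to $\varphi (b)$ for matrices $b$ over $A+iA$. The set
of unital completely positive maps $X\to M_m$ is written $S_m (X)$, and its
elements are called {\it matrix states}. For self-adjoint $b\in M_k (X)$ put
\[ \lambda_X (b) = \max \{ t\in\Rb : b\geq t1 \} . \]
This is a $1$-Lipschitz function of $b$ which is preserved by unital complete
order embeddings. It equals the infimum of $\lambda (\varphi (b))$ over all
matrix states $\varphi$, where $\lambda$ without a subscript denotes the least
eigenvalue of a self-adjoint matrix.

For structures $X$ and $Y$ on $A$ we write $X\leq Y$ if
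$S_m (X)\subseteq S_m (Y)$ for all $m$, or equivalently
$\lambda_X \geq \lambda_Y$. There is a least structure $A_{\min}$, inherited
from $C(S(A))$, and a greatest structure $A_{\max}$, whose matrix states are
all of the unital positive maps into matrix algebras \cite{PTT}.

Recall that $S(A)$ is a {\it Choquet simplex} if $A^*$ is a vector lattice.
For finite-dimensional $A$ this is equivalent to $A_{\min} = A_{\max}$ by
\cite[Thm.\ 4.1]{PSS}, the polyhedral case being due to Fritz, Netzer, and
Thom \cite{FNT}, and by the work of Aubrun, Lami, Palazuelos, and Pl\'{a}vala
\cite{ALPP} it is enough to test $2\times 2$ matrices. We have not found the
infinite-dimensional statement in the literature, and we give a proof which
is valid in all dimensions. It is the analogue for the disk of the square test
of Namioka and Phelps \cite{NP}.

For $f\in A^*$ set $U_f = \{ h\in A^* : h\geq f \text{ and } h\geq -f \}$. If
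$e\in A$ is an order unit, that is, if $e\geq c1$ for some $c>0$, then the
Jordan decomposition in the dual of the order-unit space $(A,e)$ gives
\[ \| f \|_e := \sup \{ f(u) : -e\leq u\leq e \} = \min \{ h(e) : h\in U_f \} . \]

\begin{lemma}\label{L-holder}
Suppose that every unital positive map $A\to M_2$ is completely positive on
$A_{\min}$. Let $a,b\in A_+$ be such that $e=a+b$ is an order unit. Let
$w\in A^*$ and $P,Q\in U_w$ with $P(e)\leq 1$ and $Q(e)\leq 1$. Then
\[ \| w \|_e \leq 7\, (P(a) + Q(b))^{5/8} . \]
\end{lemma}

\begin{proof}
Every positive map $A\to M_2$ is completely positive on $A_{\min}$. Indeed,
after adding $\varepsilon\sigma (\cdot )1$ for a state $\sigma$ we can make it
unital by a congruence, and then let $\varepsilon\to 0$. Given $v\in A^*$ and
$H,K\in U_v$, the map
\[ x\mapsto \left[ \begin{matrix} H(x) & v(x) \\ v(x) & K(x) \end{matrix} \right] \]
is positive, and so by Arveson's theorem it extends to a positive map on
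$C(S(A))$. Taking the real part of the corresponding matrix of measures, we
obtain a finite positive measure $\mu$ on $S(A)$ and real integrable functions
$p,q,\omega$ such that
\begin{gather}\label{E-rep}
p,q\geq 0, \qquad \omega^2 \leq pq, \qquad H = [p], \qquad K = [q], \qquad v = [\omega ] ,
\end{gather}
where $[g]$ is the functional $x\mapsto\int \sigma (x) g(\sigma )\, d\mu (\sigma )$.
Since $[\, |\omega |\, ] \in U_v$, the Cauchy-Schwarz inequality yields
\begin{gather}\label{E-CS}
\| v \|_e \leq \sqrt{H(a)K(a)} + \sqrt{H(b)K(b)} .
\end{gather}

Now let $\mu ,p,q,\omega$ be as in (\ref{E-rep}) for $(v,H,K) = (w,P,Q)$. As
$\| w \|_e \leq 1$, it is enough to show that $\| w \|_e \leq 7s^{5/8}$
whenever $P(a) + Q(b) < s < 1$. Put $t = s^{-1/4}$ and partition $S(A)$ into
$Z_1 = \{ p > t^2 q \}$, $Z_2 = \{ q > t^2 p \}$, and the remainder $Z_0$. Then
$w = w_0 + w_1 + w_2$ where $w_i = [\omega 1_{Z_i} ]$.

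On $Z_0$ we have $|\omega | \leq t\min (p,q)$, whence
$\| w_0 \|_e \leq t(P(a) + Q(b)) \leq s^{3/4}$. To estimate $w_1$ consider
\[ H = [\, |\omega | 1_{Z_1} ] , \qquad K = Q + [\, |\omega | 1_{Z_0 \cup Z_2} ] . \]
Both lie in $U_{w_1}$, the second because $w_1 = w - w_0 - w_2$. We have
$|\omega | \leq p/t$ on $Z_1$ and $|\omega | \leq tq$ off $Z_1$, and therefore
\begin{align*}
H(a) &\leq P(a)/t \leq s^{5/4} , & K(a) &\leq Q(a) + \sqrt{P(a)Q(a)} \leq 2 , \\
H(b) &\leq \sqrt{P(b)Q(b)} \leq s^{1/2} , & K(b) &\leq (1+t)Q(b) \leq 2s^{3/4} .
\end{align*}
By (\ref{E-CS}) we get $\| w_1 \|_e \leq 2\sqrt{2} s^{5/8}$. The same bound
holds for $w_2$ by symmetry, and $1 + 4\sqrt{2} < 7$.
\end{proof}

All that will matter about the exponent $5/8$ is that it exceeds $1/2$.

\begin{theorem}\label{T-simplex}
For an order-unit space $A$ the following are equivalent:
\begin{enumerate}
\item $S(A)$ is a Choquet simplex,
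\item $A_{\min} = A_{\max}$,
\item every unital positive map $A\to M_2$ is completely positive on $A_{\min}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i)$\Rightarrow$(ii). This direction is standard. By Kakutani's theorem
$A^{**}$ is isomorphic as an order-unit space to $C(T,\Rb )$ for a compact
space $T$. If $\varphi : A\to M_m$ is positive then $\varphi^{**}$ is positive
and hence completely positive on $C(T)$. The points of $T$ restrict to states
on $A$, so that the inclusion $A_{\min} \to C(T)$ is completely positive, and
thus so is $\varphi$ on $A_{\min}$.

(ii)$\Rightarrow$(iii) is trivial.

(iii)$\Rightarrow$(i). Let $f\in A^*$. Suppose first that $e$ is an order unit
and that $h,h' \in U_f$ satisfy $h(e) = \| f \|_e$ and $h' (e) \leq 1/4$. The
functionals $P = h+h'+2f$ and $Q = h+h'-2f$ belong to $U_{h'-h}$ and satisfy
$P(e) + Q(e) \leq 1$. For $-e\leq u\leq e$, setting $a = (e-u)/2$ and
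$b = (e+u)/2$ we have $P(a) + Q(b) = (h+h')(e) - 2f(u)$. Taking the infimum
over $u$ in Lemma~\ref{L-holder} gives
\begin{gather}\label{E-growth}
\| h' - h \|_e \leq 7 \, ((h'-h)(e))^{5/8} .
\end{gather}

Choose $h_0 \in U_f$ with $h_0 (1) = \| f \|$. We will show that $h_0$ is the
least element of $U_f$, so that $f$ and $-f$ have a supremum and $A^*$ is a
lattice. It suffices to prove that $h_0 (x) = \| f \|_x$ whenever
$c1\leq x\leq 1$ for some $c>0$. Fix such $x$ and $c$, and scale $f$ and $h_0$
so that $\| f \| \leq c/4$. For $t\in [0,1]$ put $e_t = (1-t)1 + tx$, and for
$t>0$ choose $h_t \in U_f$ with $h_t (e_t ) = \| f \|_{e_t}$. Then
$h_t (1) \leq c^{-1} \| f \| \leq 1/4$. Given $s,t\in [0,1]$, the functional
$w = h_s - h_t$ satisfies $w(e_s ) \leq 0$, and so
$w(e_t ) \leq w(e_t - e_s ) \leq |s-t|\, \| w \|$. By (\ref{E-growth}),
\[ c \| w \| \leq \| w \|_{e_t} \leq 7\, ( |s-t|\, \| w \| )^{5/8} , \]
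that is, $\| h_s - h_t \| \leq (7/c)^{8/3} |s-t|^{5/3}$. Summing over finer and
finer subdivisions of $[0,1]$ we conclude that $h_0 = h_1$, and hence
$h_0 (x) = \| f \|_x$.
\end{proof}

\section{Separated sequences}\label{S-separated}

By an {\it $n$-tuple of size $k$} we mean an element $a = (a_1 ,\dots ,a_n )$ of
$((M_k )_\sa )^n$, and we put $\| a \| = \max_p \| a_p \|$. Products and tensor
products of a tuple with a matrix are taken entrywise. For $n$-tuples $a$ and
$x$ of any sizes we write
\[ a\cdot x = \sum_{p=1}^n a_p \otimes x_p . \]
The {\it rank} of a vector in $\Cb^k \otimes\Cb^k$ is its rank as a $k\times k$
matrix.

\begin{definition}\label{D-separated}
A {\it separated sequence of $n$-tuples} is a bounded sequence of pairs
$(a^j ,x^j )$ of $n$-tuples, where $a^j$ and $x^j$ have a common size depending
on $j$ and the first entry of $x^j$ is $1$, for which there is a constant $c>0$
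such that
\[ \lambda (a^j \cdot x^i ) \geq c \quad\text{for } i\neq j , \qquad
\lambda (a^j \cdot x^j ) \leq -c \quad\text{for all } j . \]
A {\it contact pair} is a pair $(a,x)$ of $n$-tuples of a common size $k$ such
that $x_1 = 1$, $\lambda (a\cdot x) = 0$, and every nonzero vector in the kernel
of $a\cdot x$ has rank $k$.
\end{definition}

We will find separated sequences arbitrarily close to a given contact pair.
The starting point is the following known consequence of property (T)
(cf.\ \cite{Voi,JP}).

\begin{lemma}\label{L-T}
There exists a separated sequence of $5$-tuples.
\end{lemma}

\begin{proof}
The group $\Gamma = SL_3 (\Zb )$ is generated by the elementary matrix
$g_1 = 1+E_{12}$ and a permutation matrix $g_2$ of order three. Since $\Gamma$
has property (T) \cite{BHV}, there is a $\kappa > 0$ such that
$\re (\rho (g_1 ) + \rho (g_2 )) \leq 2 - 2\kappa$ for every unitary
representation $\rho$ without nonzero invariant vectors. Being infinite and
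residually finite, $\Gamma$ has a sequence $\{ \pi_j \}$ of pairwise
inequivalent finite-dimensional irreducible unitary representations. Put
\[ s^j = (\re \pi_j (g_1 ), \im \pi_j (g_1 ), \re \pi_j (g_2 ), \im \pi_j (g_2 )) , \]
and let $x^j = (1,s^j )$ and $a^j = ((2-\kappa )1, -\overline{s^j} )$, the bar
denoting complex conjugation of matrix entries. Then
\[ a^j \cdot x^i = (2-\kappa )1 - \re \sum_{l=1}^2 (\overline{\pi_j} \otimes\pi_i )(g_l ) . \]
By Schur's lemma $\overline{\pi_j} \otimes\pi_i$ has a nonzero invariant vector
if and only if $i=j$, and so we may take $c = \kappa$.
\end{proof}

The next lemma supplies directions in which a contact pair can be moved with no
effect on the kernel vector to first order and with a prescribed effect to
second order.

\begin{lemma}\label{L-directions}
Let $(a,x)$ be a contact pair of $n$-tuples of size $k$, and let
$1\leq d\leq (n-2)k^2$. Then the kernel of $a\cdot x$ is spanned by a unit vector
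$\xi$, and there are $n$-tuples $y^1 ,\dots ,y^d$ and $z^1 ,\dots ,z^d$ of size
$k$ such that, for all $r$ and $r'$,
\[ (a\cdot y^r )\xi = 0, \qquad (z^r \cdot x)\xi = 0, \qquad
\langle (z^r \cdot y^{r'} )\xi ,\xi \rangle = \delta_{rr'} . \]
\end{lemma}

\begin{proof}
A complex subspace of $M_k$ of dimension at least two contains a nonzero
singular matrix, and so the kernel is spanned by a unit vector $\xi$, which has
rank $k$. Write $\xi = (g\otimes 1)\Omega$, where $g$ is invertible and
$\Omega = \sum_l {\bf e}_l \otimes {\bf e}_l$ for the standard basis
$\{ {\bf e}_l \}$. Observe that $v\mapsto (1\otimes v)\xi$ is a bijection from
$M_k$ onto $\Cb^k \otimes\Cb^k$. On the $nk^2$-dimensional real space of
$n$-tuples of size $k$, the real bilinear form
\[ B(z,y) = \langle (z\cdot y)\xi ,\xi \rangle = \sum_p \Tr \big( (g^* z_p g)^{\rm T} y_p \big) \]
is nondegenerate. Set $N = \{ y : (a\cdot y)\xi = 0 \}$ and
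$N' = \{ z : (z\cdot x)\xi = 0 \}$. We must show that the restriction of $B$ to
$N' \times N$ has rank at least $(n-2)k^2$.

The real linear map $y\mapsto (a\cdot y)\xi$ takes values in the space of vectors
whose inner product with $\xi$ is real. This space has real dimension $2k^2 - 1$,
and so $\dim N \geq (n-2)k^2 + 1$. For $v\in M_k$ we have
\[ B(z, v^* x + xv) = 2\,\re \langle (z\cdot x)\xi , (1\otimes v)\xi \rangle , \]
which shows that $N'$ is the annihilator of $\{ v^* x + xv : v\in M_k \}$. Thus
if $y\in N$ annihilates $N'$ then $y = v^* x + xv$ for some $v$, and
\[ 0 = (a\cdot y)\xi = (1\otimes v^* )(a\cdot x)\xi + (a\cdot x)(1\otimes v)\xi
= (a\cdot x)(1\otimes v)\xi . \]
It follows that $(1\otimes v)\xi\in\Cb\xi$, so that $v$ is a scalar and
$y\in\Rb x$. The rank in question is therefore at least $\dim N - 1$.
\end{proof}

The computation in the following proof is an instance of second order
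perturbation theory for a degenerate eigenvalue \cite{Kato}, with estimates that
are uniform in the multiplicity.

\begin{theorem}\label{T-perturb}
Let $(a,x)$ be a contact pair of $n$-tuples of size $k$ with $(n-2)k^2 \geq 2$,
and let $\delta > 0$. Then there are positive integers $m_j$ and a separated
sequence $\{ (a^j ,x^j ) \}$ of $n$-tuples of sizes $km_j$ such that
$\| a^j - a\otimes 1_{m_j} \| < \delta$ and $\| x^j - x\otimes 1_{m_j} \| < \delta$
for all $j$.
\end{theorem}

\begin{proof}
Assume for the moment that for some $d$ with $1\leq d\leq (n-2)k^2$ there is a
separated sequence $\{ (\alpha^j ,s^j ) \}$ of $(d+1)$-tuples, with sizes $m_j$
and constant $c$. We index its entries by $0,\dots ,d$, so that $s^j_0 = 1$. Take
$\xi$, $y^r$, and $z^r$ as in Lemma~\ref{L-directions}, and for
$0 < \varepsilon < 1$ define
\begin{align*}
a^j &= a\otimes 1 + \varepsilon \sum_{r=1}^d z^r \otimes\alpha^j_r
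+ \varepsilon^2 (1\otimes\alpha^j_0 ,0,\dots ,0) , \\
\tilde{x}^j &= x\otimes 1 + \varepsilon \sum_{r=1}^d y^r \otimes s^j_r .
\end{align*}
All constants below are independent of $i$, $j$, and $\varepsilon$. As an
operator on $(\Cb^k \otimes\Cb^k )\otimes\Cb^{m_j} \otimes\Cb^{m_i}$ we have
\[ a^j \cdot\tilde{x}^i = (a\cdot x)\otimes 1\otimes 1 + \varepsilon R_1
+ \varepsilon^2 R_2 + O(\varepsilon^3 ) , \]
where $R_1$ and $R_2$ are the uniformly bounded self-adjoint operators
\begin{align*}
R_1 &= \sum_r (z^r \cdot x)\otimes\alpha^j_r \otimes 1
+ \sum_r (a\cdot y^r )\otimes 1\otimes s^i_r , \\
R_2 &= 1\otimes\alpha^j_0 \otimes 1
+ \sum_{r,r'} (z^r \cdot y^{r'} )\otimes\alpha^j_r \otimes s^i_{r'} .
\end{align*}
For $\eta\in\Cb^{m_j} \otimes\Cb^{m_i}$, Lemma~\ref{L-directions} gives
\[ R_1 (\xi\otimes\eta ) = 0, \qquad
\langle R_2 (\xi\otimes\eta ), \xi\otimes\eta \rangle
= \langle (\alpha^j \cdot s^i )\eta ,\eta \rangle . \]
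Testing on vectors $\xi\otimes\eta$ we find that
$\lambda (a^j \cdot\tilde{x}^j ) \leq -c\varepsilon^2 + O(\varepsilon^3 )$.

Now let $i\neq j$. Choose $\gamma > 0$ such that $a\cdot x\geq\gamma$ on
$\xi^\perp$, and write an arbitrary vector as $\zeta = \xi\otimes\eta + \zeta'$
with $\zeta' \in \xi^\perp \otimes\Cb^{m_j} \otimes\Cb^{m_i}$. For some constant
$C$ we have
\begin{align*}
\langle (a^j \cdot\tilde{x}^i )\zeta ,\zeta \rangle
&\geq \gamma \| \zeta' \|^2 + c\varepsilon^2 \| \eta \|^2
- C \big( \varepsilon \| \zeta' \|^2 + 2\varepsilon^2 \| \eta \| \| \zeta' \|
+ \varepsilon^3 \| \eta \|^2 \big) \\
&\geq (\gamma - 2C\varepsilon ) \| \zeta' \|^2
+ (c - 2C\varepsilon )\varepsilon^2 \| \eta \|^2 .
\end{align*}
So for small $\varepsilon$ the inequalities of Definition~\ref{D-separated} hold
with constant $c\varepsilon^2 /2$. To make the first entry equal to $1$ we set
$x^j = h_j \tilde{x}^j h_j$, where $h_j = (\tilde{x}^j_1 )^{-1/2} = 1 + O(\varepsilon )$.
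As $a^j \cdot x^i = (1\otimes h_i )(a^j \cdot\tilde{x}^i )(1\otimes h_i )$, for
small $\varepsilon$ we obtain a separated sequence with constant
$c\varepsilon^2 /4$ which is within $\delta$ of $(a\otimes 1, x\otimes 1)$.

It remains to justify our assumption, for which it is enough to produce a
separated sequence of $3$-tuples. Consider the Pauli matrices
$\sigma_1 = \big[ \begin{smallmatrix} 0&1\\ 1&0 \end{smallmatrix} \big]$ and
$\sigma_3 = \big[ \begin{smallmatrix} 1&0\\ 0&-1 \end{smallmatrix} \big]$. The
operator $2 - \sigma_1 \otimes\sigma_1 - \sigma_3 \otimes\sigma_3$ is positive
and its kernel is spanned by
${\bf e}_1 \otimes {\bf e}_1 + {\bf e}_2 \otimes {\bf e}_2$. Thus
$(2,-\sigma_1 ,-\sigma_3 )$ and $(1,\sigma_1 ,\sigma_3 )$ form a contact pair
with $(n-2)k^2 = 4$. For this pair the assumption holds with $d=4$ by
Lemma~\ref{L-T}, and so the above construction yields the required sequence.
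\end{proof}

\section{Bi-Lipschitz embeddings}\label{S-embeddings}

We use the conventions of \cite[Sect.\ 3]{KL}. A {\it compact quantum metric
space} $(A,L)$ is an order-unit space with a {\it Lip-norm}, meaning a seminorm
$L : A\to [0,\infty ]$ which vanishes on $\Rb 1$ and whose unit ball
$\cE (A) = \{ x : L(x)\leq 1 \}$ defines a metric
$\sup_{x\in\cE (A)} |\sigma (x) - \omega (x)|$ on $S(A)$ inducing the weak$^*$
topology. Half of the diameter of this metric is denoted $\rad (A)$. The span of
$\cE (A)$ is dense in $A$, each of the sets
$\cD_R (A) = \{ x\in\cE (A) : \| x \| \leq R \}$ is totally bounded, and
$\cE (A) = \cD_{\rad (A)} (A) + \Rb 1$ (see \cite{Rie} and \cite[Lemma 4.1]{Li}).
In particular, any two unital positive maps $\varphi ,\psi : A\to M_m$ satisfy
\begin{gather}\label{E-diam}
\| \varphi (x) - \psi (x) \| \leq 2\,\rad (A) \qquad (x\in\cE (A)).
\end{gather}

A {\it Lip-normed operator system} is an operator system $X$ with a Lip-norm on
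$X_\sa$, and the {\it operator Gromov-Hausdorff distance} is
\[ \opdist (X,Y) = \inf \Hdist \big( h_X (\cE (X_\sa )), h_Y (\cE (Y_\sa )) \big) , \]
where $\Hdist$ is Hausdorff distance and $h_X$ and $h_Y$ range over the unital
complete order embeddings of $X$ and $Y$ into a common operator system. An
{\it isometry} of compact quantum metric spaces (resp.\ Lip-normed operator
systems) is a unital order isomorphism (resp.\ unital complete order
isomorphism) of the completions which preserves the closures of the Lip-norms.
By Theorems~3.4, 3.7, and 4.1 of \cite{KL}, $\opdist$ is a complete metric on
$\OM$ and equals the complete distance of \cite{Kerr}.

For the rest of this section we fix a compact quantum metric space $(A,L)$ and
equip every structure on $A$ with the Lip-norm $L$. The isometry classes so
obtained are exactly the elements of $\OM (A,L)$. For $e = (e_1 ,\dots ,e_n )\in A^n$
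and an $n$-tuple $a$ we write $\| e \| = \max_p \| e_p \|$ and
$a\cdot e = \sum_p a_p \otimes e_p$. The definition of $\opdist$ has the following
immediate consequence. If $X$ and $Y$ are structures on $A$ with
$\opdist (X,Y) < \eta$, then for every $e\in\cE (A)^n$ there is an
$e' \in\cE (A)^n$ such that
\begin{gather}\label{E-transfer}
\| e' \| \leq \| e \| + \eta \quad\text{and}\quad
| \lambda_Y (a\cdot e' ) - \lambda_X (a\cdot e) | \leq n \| a \| \eta
\quad\text{for all $n$-tuples } a .
\end{gather}

Contact pairs arise at the first matrix level on which two structures differ.

\begin{lemma}\label{L-states}
Let $X_0 \leq X_1$ be distinct structures on $A$. Then there are $n\in\Nb$,
$e\in\cE (A)^n$, $c>0$, a bounded sequence $\{ a^j \}$ of $n$-tuples, and matrix
states $\varphi_j$ of $X_1$ such that the elements $b_j = a^j \cdot e$ satisfy
\[ \lambda_{X_0} (b_j ) \geq 0, \qquad
\lambda (\varphi_i (b_j )) \geq 0 \quad\text{for } i\neq j, \qquad
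\lambda (\varphi_j (b_j )) \leq -c . \]
\end{lemma}

\begin{proof}
By density the functions $\lambda_{X_0}$ and $\lambda_{X_1}$ differ at some
matrix over the span of $\cE (A)$. Hence there are linearly independent
$e_1 = 1, e_2 ,\dots ,e_n \in\cE (A)$ such that $X_0$ and $X_1$ induce distinct
structures $E_0 \leq E_1$ on their span $E$. If $n\leq 2$ then $S(E)$ is a point
or a segment, and so $n\geq 3$ by Theorem~\ref{T-simplex}. Let $k$ be the least
integer with $S_k (E_0 )\neq S_k (E_1 )$, and note that $k\geq 2$.

Take $\psi\in S_k (E_1 )\setminus S_k (E_0 )$. Since $k$-positive maps into $M_k$
are completely positive \cite[Thm.\ 6.1]{Pau}, there is a $b' \in M_k (E_0 )_+$
with $\lambda (\psi (b' )) < 0$. Let $\sigma$ be a state on $E$ lying in the
interior of the positive cone of $E^*$, and choose $\theta\in (0,1)$ so small
that $\varphi = (1-\theta )\psi + \theta\sigma (\cdot )1$ satisfies
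$\beta := -\lambda (\varphi (b' )) > 0$. Write $b = b' + \beta 1$ in the form
$a\cdot e$ and set $x = (\varphi (e_1 ),\dots ,\varphi (e_n ))$. Then $x_1 = 1$ and
$\lambda (a\cdot x) = \lambda (\varphi (b)) = 0$. A nonzero vector $\zeta$ of
rank less than $k$ lies in $\Cb^k \otimes\cK$ for a proper subspace $\cK$ of
$\Cb^k$. By the minimality of $k$ the compression of $\varphi$ to $\cK$ is
completely positive on $E_0$, and so
$\langle \varphi (b)\zeta ,\zeta \rangle \geq \beta \| \zeta \|^2 > 0$. Thus
$(a,x)$ is a contact pair, with $(n-2)k^2 \geq 4$.

Let $\{ e_p^* \}$ be the dual basis and take $\rho > 0$ such that the functionals
$\sigma\pm\rho e_p^*$ are all positive. Apply Theorem~\ref{T-perturb} with
$\delta = \min (\beta /(n\| e \| ), \theta\rho /n)$ to obtain a separated
sequence $\{ (a^j ,x^j ) \}$. The element $b_j = a^j \cdot e$ is within $\beta$
of $(a\otimes 1)\cdot e$, and so $\lambda_{X_0} (b_j )\geq 0$. Define a unital
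linear map $\varphi_j$ on $E$ by $\varphi_j (e_p ) = x^j_p$. With
$D_p = \theta^{-1} (x^j_p - x_p \otimes 1)$ we have $\| D_p \| \leq \rho /n$ and
\[ \varphi_j = (1-\theta )\,\psi (\cdot )\otimes 1 + \theta \sum_{p=1}^n \sum_{\pm}
(\sigma\pm\rho e_p^* )(\cdot ) \Big( \frac{1}{2n} \pm \frac{D_p}{2\rho} \Big) . \]
Each term of the double sum is a positive functional times a positive matrix.
Hence $\varphi_j$ is completely positive on $E_1$, and by Arveson's theorem it
extends to a matrix state of $X_1$. As $\varphi_i (b_j ) = a^j \cdot x^i$, the
lemma follows.
\end{proof}

In bounding $\opdist$ from below we have no control over the position of the
tuple $e'$ in (\ref{E-transfer}). The following lemma will let us deal with all
possible $e'$ at once.

\begin{lemma}\label{L-subsequence}
Let $\{ F_{ij} : i\geq 0,\ j\geq 1 \}$ be a totally bounded family in a Banach
space. After restricting the positive values of both indices to a common
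subsequence and relabeling, there are elements $G_0 ,G_1 ,\dots$, $H$, and $D$
such that
\[ \max_{0\leq i<j} \| F_{ij} - G_i \| + \| F_{jj} - D \| + \sup_{i>j} \| F_{ij} - H \| \to 0
\quad\text{as } j\to\infty . \]
\end{lemma}

\begin{proof}
A diagonal argument gives a subsequence along which the limits
$G_i = \lim_j F_{ij}$, $H_j = \lim_i F_{ij}$, $H = \lim_j H_j$, and
$D = \lim_j F_{jj}$ all exist. Thinning it out recursively, we can arrange that
$\| F_{ij} - G_i \| \leq 1/j$ for $0\leq i<j$ and $\| F_{ij} - H_j \| \leq 1/i$
for $1\leq j<i$.
\end{proof}

\begin{theorem}\label{T-interval}
Let $X_0 \leq X_1$ be distinct structures on $A$. Then there is a bi-Lipschitz
embedding of the unit ball of real $\ell_\infty$ into $\OM (A,L)$ each of whose
values is represented by a structure $X$ with $X_0 \leq X\leq X_1$.
\end{theorem}

\begin{proof}
Take $n$, $e$, $c$, $a^j$, $b_j$, and $\varphi_j$ as in Lemma~\ref{L-states} and
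put $C = n\sup_j \| a^j \|$. Fix $\sigma\in S(A)$, and for $r\in [0,1]$ set
\[ \varphi_j^r = r\varphi_j + (1-r)\sigma (\cdot )1 , \qquad
f_j (r) = \lambda (\varphi_j^r (b_j )) . \]
The functions $f_j$ are concave and uniformly Lipschitz, with $f_j (0)\geq 0$ and
$f_j (1)\leq -c$. Hence there is an $r_0 \in (0,1)$ with $f_j (r_0 )\leq -c/2$
for all $j$. By concavity $f_j$ has slope at most $-c/2$ on $I = [r_0 ,1]$, so
that
\begin{gather}\label{E-slope}
f_j (r) < 0 \quad\text{and}\quad |f_j (r) - f_j (r' )| \geq \frac{c}{2} |r-r' |
\qquad (r,r' \in I).
\end{gather}

Put $R = \| e \| + 2\,\rad (A) + 1$. On the totally bounded set
$\cD_R (A)^n \times I$ define
\[ F_{0j} (e' ,r) = \lambda_{X_0} (a^j \cdot e' ) , \qquad
F_{ij} (e' ,r) = \lambda (\varphi_i^r (a^j \cdot e' )) \quad (i\geq 1). \]
These functions are uniformly bounded and uniformly Lipschitz, and so they form a
totally bounded family in the supremum norm. Passing to a subsequence of
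$\{ (a^j ,\varphi_j ) \}$, we may assume that the conclusion of
Lemma~\ref{L-subsequence} holds, with continuous functions $G_i$, $H$, and $D$. In
particular $f_j$ converges uniformly on $I$ to $f = D(e,\cdot )$.

Represent $X_0$ on a Hilbert space $\cH$. For $t\in I^\Nb$ let $X^t$ be the
structure on $A$ induced by the map
\[ x\mapsto \big( x, \varphi_1^{t_1} (x), \varphi_2^{t_2} (x), \dots \big) \]
into the product of $\cB (\cH )$ and the matrix algebras. Then
$X_0 \leq X^t \leq X_1$. The target does not depend on $t$, and so (\ref{E-diam})
gives
\begin{gather}\label{E-upper}
\opdist (X^s ,X^t ) \leq 2\,\rad (A) \| s-t \|_\infty .
\end{gather}
Since $b_j$ is positive over $X_0$ and $\varphi_i^r (b_j )\geq 0$ for $i\neq j$,
we also have $\lambda_{X^t} (b_j ) = f_j (t_j )$.

We claim that for all $s,t\in I^\Nb$ and $\eta > \opdist (X^s ,X^t )$ there is a
continuous function $g$ on $I$ such that
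\begin{gather}\label{E-claim}
\limsup_{j\to\infty} | g(s_j ) - f(t_j ) | \leq C\eta .
\end{gather}
By (\ref{E-upper}) we may assume that $\eta\leq 2\,\rad (A) + 1$. Then
(\ref{E-transfer}) provides an $e' \in\cD_R (A)^n$ with
$| \lambda_{X^s} (a^j \cdot e' ) - f_j (t_j ) | \leq C\eta$ for all $j$. Setting
$s_0 = 1$, we have
\[ \lambda_{X^s} (a^j \cdot e' ) = \inf_{i\geq 0} F_{ij} (e' ,s_i )
= \min \Big( \min_{0\leq i<j} G_i (e' ,s_i ),\ D(e' ,s_j ),\ \inf_{i>j} H(e' ,s_i ) \Big) + o(1) \]
as $j\to\infty$. The first and third terms in the minimum are bounded and monotone
in $j$. If $\gamma$ is the smaller of their limits, then
$g(r) = \min (\gamma , D(e' ,r))$ satisfies (\ref{E-claim}).

We now reserve some of the coordinates for determining $g$ and repeat each of
the others infinitely often. Partition $\Nb$ into infinite sets
$N_0 ,N_1 ,N_2 ,\dots$, and fix a sequence $\{ q_j \}_{j\in N_0}$ in $I$ which
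clusters at every point of $I$. For $u\in I^\Nb$ define $\hat{u} \in I^\Nb$ by
$\hat{u}_j = q_j$ for $j\in N_0$ and $\hat{u}_j = u_m$ for $j\in N_m$ with
$m\geq 1$. Given $u,v\in I^\Nb$, apply (\ref{E-claim}) with $s = \hat{u}$ and
$t = \hat{v}$. Letting $j\to\infty$ in $N_0$ we get $|g-f| \leq C\eta$ on all of
$I$, and letting $j\to\infty$ in $N_m$ we get $|g(u_m ) - f(v_m )| \leq C\eta$.
Thus, by (\ref{E-slope}),
\[ \frac{c}{2} |u_m - v_m | \leq | f(u_m ) - f(v_m ) | \leq 2C\eta \]
for every $m\geq 1$. Together with (\ref{E-upper}) this shows that
\[ \frac{c}{4C} \| u-v \|_\infty \leq \opdist (X^{\hat{u}} , X^{\hat{v}} )
\leq 2\,\rad (A) \| u-v \|_\infty . \]
As $I^\Nb$ is a closed ball in $\ell_\infty$, the proof is complete.
\end{proof}

The set $\OM_\ex$ of those elements of $\OM$ which are $1$-exact as operator
spaces is separable \cite[Sect.\ 7]{KL}, and so Theorem~\ref{T-interval} cannot
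hold within it. Total boundedness nevertheless fails there as well.

\begin{proposition}\label{P-exact}
If $S(A)$ is not a Choquet simplex, then $\OM (A,L)\cap\OM_\ex$ is not totally
bounded.
\end{proposition}

\begin{proof}
By Theorem~\ref{T-simplex} we can apply Lemma~\ref{L-states} to $A_{\min}$ and
$A_{\max}$. Let $Y_j$ be the structure induced by the map
$x\mapsto (x,\varphi_j (x))$ into the direct sum of $C(S(A))$ and a matrix
algebra. This $C^*$-algebra is nuclear, and so $Y_j$ is $1$-exact. Put
$C = n\sup_j \| a^j \|$ and $\eta = c/(4C)$.

If the $Y_j$ formed a totally bounded set, there would be an $i$ such that
$\opdist (Y_i ,Y_j ) < \eta$ for infinitely many $j$. For each of these $j$,
(\ref{E-transfer}) gives an $e^j \in\cD_{\| e \| + \eta} (A)^n$ with
$| \lambda_{Y_i} (a^l \cdot e^j ) - \lambda_{Y_j} (b_l ) | \leq C\eta$ for all $l$.
By total boundedness we have $\| e^j - e^{j'} \| < \eta$ for some $j\neq j'$, and
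then $| \lambda_{Y_j} (b_j ) - \lambda_{Y_{j'}} (b_j ) | \leq 3C\eta < c$. But
$\lambda_{Y_j} (b_j )\leq -c$ and $\lambda_{Y_{j'}} (b_j )\geq 0$.
\end{proof}

\noindent Consequently the uniform matrix approximation hypothesis in Kerr's
compactness theorem (\cite[Thm.\ 6.3]{Kerr}, restated as \cite[Thm.\ 5.6]{KL})
cannot be omitted even in dimension three with the underlying compact quantum
metric space held fixed.

\section{Nonseparability}\label{S-nonseparable}

To localize Theorem~\ref{T-interval} we use the following form of the duality
between operator systems and matrix convex sets \cite{EW,WW}. Suppose that for
each $m$ we are given a set $K_m$ of unital positive maps $A\to M_m$ which is
compact in the point-norm topology, that $K_1 = S(A)$, and that the family
$\{ K_m \}$ is closed under direct sums and under $\varphi\mapsto v^* \varphi (\cdot )v$
for isometries $v$. Then the structure $X$ induced by the product of all of these
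maps satisfies $S_m (X) = K_m$ for every $m$.

\begin{lemma}\label{L-local}
Let $(A,L)$ be a compact quantum metric space such that $S(A)$ is not a Choquet
simplex, let $X$ be a structure on $A$, and let $0 < \theta < 1$. Then there are
distinct structures $X_0 \leq X_1$ on $A$ such that
$\opdist (X,Y)\leq 2\theta\,\rad (A)$ whenever $X_0 \leq Y\leq X_1$.
\end{lemma}

\begin{proof}
By Theorem~\ref{T-simplex} one of $A_{\min}$ and $A_{\max}$ differs from $X$. Call
it $X'$. By the fact just quoted there is a structure $X''$ with
\[ S_m (X'' ) = (1-\theta )S_m (X) + \theta S_m (X' ) \]
for all $m$. It is comparable with $X$. It is also different from $X$, since for
compact convex sets the equality $(1-\theta )K + \theta K' = K$ forces $K$ and
$K'$ to have the same support function. Let $X_0$ and $X_1$ be the smaller and
the larger of $X$ and $X''$.

Let $X_0 \leq Y\leq X_1$. Say that $\varphi\in S_m (X)$ and $\psi\in S_m (Y)$ are
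matched if $\| \varphi (x) - \psi (x) \| \leq 2\theta\,\rad (A)$ for all
$x\in\cE (A)$. Every matrix state of the smaller of $X$ and $Y$ is matched with
itself. If $X\leq Y\leq X''$ then each $\psi\in S_m (Y)$ has the form
$(1-\theta )\varphi + \theta\varphi'$ with $\varphi\in S_m (X)$ and
$\varphi' \in S_m (X' )$, and it is matched with $\varphi$ by (\ref{E-diam}). If
$X'' \leq Y\leq X$ then each $\varphi\in S_m (X)$ is matched with
$(1-\theta )\varphi + \theta\varphi'$ for any $\varphi' \in S_m (X' )$. Thus all
matrix states of $X$ and of $Y$ occur in matched pairs. Taking products over the
matched pairs we obtain unital complete order embeddings of $X$ and $Y$ into one
product of matrix algebras, and these differ by at most $2\theta\,\rad (A)$ on
$\cE (A)$.
\end{proof}

\begin{theorem}\label{T-dichotomy}
Let $(A,L)$ be a compact quantum metric space.
\begin{enumerate}
\item If $S(A)$ is a Choquet simplex, then $\OM (A,L)$ is a single point.
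\item If $S(A)$ is not a Choquet simplex, then every nonempty open subset of
$\OM (A,L)$ contains a bi-Lipschitz copy of the unit ball of $\ell_\infty$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (i) follows from Theorem~\ref{T-simplex}, and part (ii) from
Lemma~\ref{L-local} and Theorem~\ref{T-interval}.
\end{proof}

\begin{theorem}\label{T-dimension}
The space $\OM_n$ is separable if and only if $n\leq 2$. For $D>0$, the set of its
elements of diameter at most $D$ is totally bounded when $n\leq 2$ and
nonseparable when $n\geq 3$. Moreover, every nonempty open subset of $\OM_n$ for
$n\geq 3$, or of $\OM$, contains a bi-Lipschitz copy of the unit ball of
$\ell_\infty$ lying over a single compact quantum metric space.
\end{theorem}

\begin{proof}
The only operator systems of dimension at most two are $\Cb$ and $\Cb^2$. A
Lip-norm on the latter has the form $|x_1 - x_2 |/r$, where $r>0$ is the diameter,
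and the identity embeddings show that those with diameters $r$ and $r'$ are at
distance at most $|r-r' |/2$. This gives the assertions for $n\leq 2$. For
$n\geq 3$ the elements of diameter less than $D$ form a nonempty open subset of
$\OM_n$. By Theorem~\ref{T-dichotomy} it therefore remains only to show that the
elements whose state space is not a Choquet simplex are dense in $\OM_n$ for
$n\geq 3$ and in $\OM$.

Let $(X,L)$ have dimension $n\geq 3$, put $A = X_\sa$, and suppose that $S(A)$ is a
simplex, so that $X = A_{\min}$. Let $B$ be the closed unit ball of a Euclidean
norm on $\{ f\in A^* : f(1) = 0 \}$. For $\theta\geq 0$ define an injective unital
map
\[ h_\theta : X\to C(S(A)\times B), \qquad h_\theta (x)(\sigma ,f) = \sigma (x) + \theta f(x) , \]
and transport $L$ to the operator system $h_\theta (X)$. The map $h_0$ is a
complete order embedding and $h_\theta \to h_0$ uniformly on $\cE (A)$ as
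$\theta\to 0$, so that $h_\theta (X)\to X$ in $\OM_n$. The state space of
$h_\theta (X)$ is $S(A) + \theta B$. For $\theta > 0$ this is a convex body of
dimension at least two with a unique supporting hyperplane at each boundary point,
and hence is not a simplex.

Finally, an arbitrary $(X,L)$ is within $\varepsilon$ of the subsystem spanned by
$1$ and a finite $\varepsilon$-dense subset of $\cD_{\rad (X_\sa )} (X_\sa )$,
with the restricted Lip-norm. Since $\Cb$ and $\Cb^2$ are subsystems of $\Cb^3$,
Lemma~5.2 of \cite{KL} shows that $\OM_1 \cup\OM_2$ lies in the closure of
$\OM_3$. Thus $\bigcup_{n\geq 3} \OM_n$ is dense in $\OM$.
\end{proof}

\noindent An element of $\OM$ is determined by a compact subset of
$\cB (\ell_2 )$, and so $\OM$ has cardinality $2^{\aleph_0}$. The open sets in
Theorems~\ref{T-dichotomy}(ii) and \ref{T-dimension} thus have density character
exactly $2^{\aleph_0}$. Each of them also contains a bi-Lipschitz copy of every
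bounded separable metric space. Theorem~\ref{T-dimension} answers Question~6.5 of
\cite{Kerr} in all of the dimensions not covered by \cite{KL}.

Recall that a finite-dimensional operator system has the {\it lifting property} if
every unital completely positive map from it into a quotient of a unital
$C^*$-algebra has a unital completely positive lift.

\begin{corollary}\label{C-generic}
Let $\cM$ be $\OM$, or $\OM_n$ with $n\geq 3$, or $\OM (A,L)$ with $S(A)$ not a
Choquet simplex. Let $V$ be a separable operator system. Then each of the
following conditions on $(X,L_X )$ defines a nowhere dense subset of $\cM$:
\begin{enumerate}
\item $X$ is $1$-exact,
\item $X$ admits a unital complete order embedding into $V$,
\item $X$ is finite-dimensional and has the lifting property.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorems~\ref{T-dichotomy} and \ref{T-dimension}, separable subsets of $\cM$ are
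nowhere dense. For (i) we have already noted that $\OM_\ex$ is separable. For
(ii), the distance between two Lip-normed subsystems of $V$ is at most the
Hausdorff distance between the associated sets $\cD_{\rad (X_\sa )} (X_\sa )$, and
the totally bounded subsets of $V$ form a separable space for Hausdorff distance.
If $X$ is as in (iii), embed it in a quotient of the full group $C^*$-algebra
$C^* (F_\infty )$. A unital completely positive lift of this embedding is again a
complete order embedding, and so (ii) applies with $V = C^* (F_\infty )$.
\end{proof}

\noindent Taking $A$ to be the space of affine functions on a planar convex body,
we see that every compact convex subset of $\Cb$ with nonempty interior, other
than a triangle, is the closed numerical range of an operator $T$ for which
$\spn \{ 1,T,T^* \}$ is not $1$-exact and does not have the lifting property. The
existence of some operator with these two features is due to Harris \cite{Har},
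following Scherer \cite{Sch}.

\begin{remark}
Prescribing finitely many matrix state spaces does not restore separability.
Suppose that $(X,L)$ is not $1$-exact, and for a given $k$ let $X_0$ be the
structure on $X_\sa$ inherited from $C(S_k (X),M_k )$. Then $X_0 \leq X$, and
$X_0 \neq X$ because $X_0$ is $1$-exact. Every structure $Y$ between the two
satisfies $S_m (Y) = S_m (X)$ for $m\leq k$, and Theorem~\ref{T-interval} applies
to this interval.
\end{remark}

\section{Operator spaces}\label{S-spaces}

Let $\OS_n$ be the set of complete isometry classes of $n$-dimensional operator
spaces, metrized by the logarithm of the completely bounded Banach-Mazur distance
$d_\cb$. An operator space structure in dimension $n$ is governed by Gram matrices,
which involve $n^2$ self-adjoint variables, and this leaves enough room to apply
Theorem~\ref{T-perturb} even when $n=2$. The concluding step of the proof, in which
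the spaces are indexed by the subsets of $\Nb$, is of the kind used in \cite{JP}
(see also \cite[Chap.\ 21]{Pis}).

\begin{theorem}\label{T-spaces}
Let $E$ be a complex normed space of finite dimension $n$ which admits more than
one operator space structure. Then there are an $\eta > 0$ and $2^{\aleph_0}$
operator spaces, each isometric to $E$, any two of which satisfy
$d_\cb \geq 1+\eta$.
\end{theorem}

\begin{proof}
Necessarily $n\geq 2$. Fix a basis $e_1 ,\dots ,e_n$ of $E$. To a linear map
$u : E\to M_{l,k}$ and an element $w = \sum_p w_p \otimes e_p$ of $M_{l',k'} (E)$
we associate the Gram matrices $G = [u(e_p )^* u(e_q )]_{p,q}$ and
$H = [w_p^* w_q ]_{p,q}$. Every positive element of $M_n (M_k )$, respectively
$M_n (M_{k'} )$, arises in this way. Writing $\| \cdot \|_{\min}$ for the matrix
norms of the minimal operator space structure, we have
\begin{align*}
u(w)^* u(w) &= \textstyle\sum_{p,q} H_{pq} \otimes G_{pq} , \\
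\| u \|^2 &= \sup \big\{ \big\| \textstyle\sum_{p,q} \overline{\zeta_p} \zeta_q G_{pq} \big\| :
\| \sum_p \zeta_p e_p \| \leq 1 \big\} , \\
\| w \|_{\min}^2 &= \sup \big\{ \big\| \textstyle\sum_{p,q} \overline{f(e_p )} f(e_q ) H_{pq} \big\| :
f\in E^* ,\ \| f \| \leq 1 \big\} .
\end{align*}
The last two quantities are Lipschitz functions of $G$ and $H$, with constants
independent of the matrix sizes. Let $\tau_2 ,\dots ,\tau_{n^2 +1}$ be a basis of
$(M_n )_\sa$ which is orthonormal for the trace. Self-adjoint $G$ and $H$ can be
written uniquely as $G = \sum_r \tau_r \otimes x_r$ and
$H = -\sum_r \overline{\tau_r} \otimes a_r$ with $x_r$ and $a_r$ self-adjoint.
Setting $a_1 = 1$ and $x_1 = 1$ we obtain $(n^2 +1)$-tuples which, in the case of
Gram matrices, satisfy
\begin{gather}\label{E-gram}
a\cdot x = 1 - u(w)^* u(w) .
\end{gather}

By hypothesis there is a contraction $u : E\to M_{l,k}$ which is not completely
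contractive for the minimal structure. Choose one with $k$ as small as possible,
$l$ being unrestricted, and take a $w$ with $\| u(w) \| > \| w \|_{\min}$. The norm
of $u(w)$ is attained at a tensor of rank at most $k$, and so after multiplying $w$
on the right by a scalar contraction we may assume that it has $k$ columns.
Rescale so that $\| u \| < 1$, $\| w \|_{\min} < 1$, and $\| u(w) \| > 1$. These
inequalities persist if we modify $u$ and $w$ by adding a small positive multiple
of the identity to their Gram matrices, and so we may assume that $G$ and $H$ are
invertible. Finally, scale $w$ down so that $\| u(w) \| = 1$.

By (\ref{E-gram}) we have $\lambda (a\cdot x) = 0$. A nonzero vector $\zeta$ of rank
less than $k$ lies in $\Cb^k \otimes\cK$ for a proper subspace $\cK$ of $\Cb^k$. By
the choice of $k$ the map $u(\cdot )|_\cK$ is completely contractive for the
minimal structure, whence
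$\| u(w)\zeta \| \leq \| w \|_{\min} \| \zeta \| < \| \zeta \|$. Thus $(a,x)$ is a
contact pair of $(n^2 +1)$-tuples. As $(n^2 -1)k^2 \geq 3$, Theorem~\ref{T-perturb}
gives separated sequences $\{ (a^j ,x^j ) \}$ arbitrarily close to it. Multiplying
$a^j$ on both sides by $(a^j_1 )^{-1/2}$, we may assume that $a^j_1 = 1$. If the
sequence is close enough, the associated matrices $G^j$ and $H^j$ are positive, and
they are the Gram matrices of maps $u_j$ and elements $w_j$ with $\| u_j \| \leq 1$
and $\| w_j \|_{\min} \leq 1$. By (\ref{E-gram}) there is an $\eta > 0$ such that
\[ \| u_i (w_j ) \| \leq 1 \quad\text{for } i\neq j, \qquad \| u_j (w_j ) \| > 1+2\eta . \]

For $J\subseteq\Nb$ let $E_J$ be $E$ with the matrix norms
$\| w \|_J = \max ( \| w \|_{\min} , \sup_{i\in J} \| u_i (w) \| )$. This is an
operator space isometric to $E$, and $\| w_j \|_J$ is at most $1$ when $j\notin J$
and exceeds $1+2\eta$ when $j\in J$. We claim that for each $F\in\OS_n$ only
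finitely many $J$ satisfy $d_\cb (E_J ,F) < 1+\eta$. For each such $J$ choose an
isomorphism $T_J : E_J \to F$ with $\| T_J \|_\cb \leq 1+\eta$ and
$\| T_J^{-1} \|_\cb \leq 1$. If there were infinitely many, then by compactness we
would have $\| T_J - T_{J'} \| \leq \eta /n$ for some $J\neq J'$, and by symmetry we
may suppose that there is a $j\in J\setminus J'$. Using an Auerbach basis one sees
that $\| T \|_\cb \leq n\| T \|$ for any map $T$ on an $n$-dimensional operator
space, and so
\[ \| w_j \|_J \leq \| T_J (w_j ) \| \leq \| T_{J'} (w_j ) \| + \eta \| w_j \|_{J'}
\leq 1+2\eta , \]
which is false. This proves the claim. It follows that a maximal subfamily of
$\{ E_J \}$ whose members are at mutual distance $d_\cb \geq 1+\eta$ has cardinality
$2^{\aleph_0}$.
\end{proof}

\noindent The hypothesis of Theorem~\ref{T-spaces} excludes $\Cb$, $\ell_1^2$, and
$\ell_\infty^2$ \cite[Chap.\ 3]{Pis}, as well as the further two-dimensional spaces
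found by Ray \cite{Ray}. It holds for $\ell_2^n$ whenever $n\geq 2$, because the row
and column structures are different. We thus obtain the following, in which the
cases $n\geq 3$ are due to Junge and Pisier \cite{JP}.

\begin{corollary}
The space $\OS_n$ is nonseparable if and only if $n\geq 2$, and the same is true of
its subset of Hilbertian operator spaces.
\end{corollary}

\begin{thebibliography}{99}

\bibitem{Alf} E. M. Alfsen. {\it Compact Convex Sets and Boundary Integrals}.
Springer-Verlag, New York, 1971.

\bibitem{ALPP} G. Aubrun, L. Lami, C. Palazuelos, and M. Pl\'{a}vala.
Entangleability of cones. {\it Geom. Funct. Anal.} {\bf 31} (2021), 181--205.

\bibitem{BHV} B. Bekka, P. de la Harpe, and A. Valette. {\it Kazhdan's Property (T)}.
Cambridge University Press, Cambridge, 2008.

\bibitem{EW} E. G. Effros and S. Winkler. Matrix convexity: operator analogues of
the bipolar and Hahn-Banach theorems. {\it J. Funct. Anal.} {\bf 144} (1997), 117--152.

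\bibitem{FNT} T. Fritz, T. Netzer, and A. Thom. Spectrahedral containment and
operator systems with finite-dimensional realization.
{\it SIAM J. Appl. Algebra Geom.} {\bf 1} (2017), 556--574.

\bibitem{Har} S. J. Harris. Ubiquity of counterexamples to the Smith-Ward problem.
arXiv:2607.11001.

\bibitem{JP} M. Junge and G. Pisier. Bilinear forms on exact operator spaces and
$B(H)\otimes B(H)$. {\it Geom. Funct. Anal.} {\bf 5} (1995), 329--363.

\bibitem{Kato} T. Kato. {\it Perturbation Theory for Linear Operators}.
Springer-Verlag, New York, 1966.

\bibitem{Kerr} D. Kerr. Matricial quantum Gromov-Hausdorff distance.
{\it J. Funct. Anal.} {\bf 205} (2003), 132--167.

\bibitem{KL} D. Kerr and H. Li. On Gromov-Hausdorff convergence for operator metric
spaces. {\it J. Operator Theory} {\bf 62} (2009), 83--109. arXiv:math/0411157.

\bibitem{Li} H. Li. Order-unit quantum Gromov-Hausdorff distance.
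{\it J. Funct. Anal.} {\bf 231} (2006), 312--360.

\bibitem{NP} I. Namioka and R. R. Phelps. Tensor products of compact convex sets.
{\it Pacific J. Math.} {\bf 31} (1969), 469--480.

\bibitem{PSS} B. Passer, O. M. Shalit, and B. Solel. Minimal and maximal matrix
convex sets. {\it J. Funct. Anal.} {\bf 274} (2018), 3197--3253.

\bibitem{Pau} V. I. Paulsen. {\it Completely Bounded Maps and Operator Algebras}.
Cambridge University Press, Cambridge, 2002.

\bibitem{PTT} V. I. Paulsen, I. G. Todorov, and M. Tomforde. Operator system
structures on ordered spaces. {\it Proc. London Math. Soc.} {\bf 101} (2010), 25--49.

\bibitem{Pis} G. Pisier. {\it Introduction to Operator Space Theory}.
Cambridge University Press, Cambridge, 2003.

\bibitem{Ray} S. K. Ray. Unique operator space structures on a family of two
dimensional Banach spaces. arXiv:2610.04608.

\bibitem{Rie} M. A. Rieffel. Gromov-Hausdorff distance for quantum metric spaces.
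{\it Mem. Amer. Math. Soc.} {\bf 168} (2004), no.\ 796, 1--65.

\bibitem{Sch} M. Scherer. A three-dimensional operator system without the
Smith-Ward property. arXiv:2607.04274.

\bibitem{Tian} J. Tian. UCP extension in dimension three. arXiv:2609.38539.

\bibitem{Voi} D. Voiculescu. Property T and approximation of operators.
{\it Bull. London Math. Soc.} {\bf 22} (1990), 25--30.

\bibitem{WW} C. Webster and S. Winkler. The Krein-Milman theorem in operator
convexity. {\it Trans. Amer. Math. Soc.} {\bf 351} (1999), 307--322.

\end{thebibliography}

\end{document}
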